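\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Ga}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\weak}{\rightharpoonup}

\title{A short proof of homogenization for thin obstacles on curved surfaces in sieve-like domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a hypersurface $\Ga\subset\R^d$ be cut by an $\e$-periodic array of holes of size $\e^{d/(d-p+1)}$. Karakhanyan and Str\"omqvist found the homogenized limit of the $p$-Laplace obstacle problem on the intersection, for uniformly convex $\Ga$ and $1<p<1+\frac d4$. We give a short proof based on the Poisson formula and the Sobolev inequality. It works in the larger range $1<p<\frac{d+1}2$, for every $C^2$ surface with non-vanishing Gauss curvature. The holes may have any Lipschitz shape.
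\end{abstract}

\section{Introduction}

This paper concerns an obstacle which acts only where a curved surface $\Ga$ passes through the holes of a fine periodic sieve. The surface misses most of the nearby holes and meets the others in pieces of varying shape. As the period tends to zero, the constraint turns into a penalty on $\Ga$, weighted by the mean capacity of the plane sections of a hole. This is the main theorem of \cite{KS2}. Our purpose is to prove it directly, without discrepancy estimates and without any theory of $p$-harmonic functions.

\subsection{Statement of the Problem}

Let $d\ge2$ and let $T$ be a compact subset of the open ball $B_R\subset\R^d$. Put
\[
\Ga_\e^k=\Ga\cap(\e k+a_\e T),\qquad \Ga_\e=\bigcup_{k\in\Z^d}\Ga_\e^k .
\]
Given $\phi\in W_0^{1,p}(\Om)$ and $h\in L^{p/(p-1)}(\Om)$, let $u_\e$ be the solution of
\begin{equation}\label{Pe}
\min\left\{J(v): v\in W_0^{1,p}(\Om),\ v\ge\phi\text{ on }\Ga_\e\right\},\qquad
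J(v)=\int_\Om|\nabla v|^p\,dx+\int_\Om hv\,dx .
\end{equation}
Sobolev functions are taken quasi-continuous, those in $W_0^{1,p}(\Om)$ are extended by zero, and inequalities on $\Ga_\e$ hold quasi-everywhere. With $p^*=dp/(d-p)$, the capacity of a compact set $K$ is
\[
\cp_p(K)=\min\left\{\int_{\R^d}|\nabla w|^p\,dx: w\in L^{p^*}(\R^d),\ \nabla w\in L^p(\R^d),\ w\ge1\text{ on }K\right\}.
\]
It is monotone, and $\cp_p(y+sK)=s^{d-p}\cp_p(K)$; see \cite{EG,HKM}.

For a unit vector $\nu$ write $y=y'+y_\nu\nu$ with $y'\perp\nu$, and let $P_{\nu,t}=\{y_\nu=t\}$. Surfaces $S_j$ \emph{converge} to $P_{\nu,t}$ if in $B_R$ they coincide with graphs $y_\nu=\gamma_j(y')$, where $\gamma_j\to t$ in $C^1(\{|y'|\le R\})$. We call $P_{\nu,t}$ \emph{stable} if
\[
\cp_p(T\cap S_j)\to\cp_p(T\cap P_{\nu,t})
\]
whenever $S_j\to P_{\nu,t}$ and $S_j$ is a translate of $s_j\Ga$ with $s_j\to\infty$. The assumptions are as follows.

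\begin{itemize}
\item[$(A_1)$] $\Om$ is bounded and open. $\Ga$ is a $C^2$ hypersurface without boundary, closed in $\R^d$, whose Gauss curvature does not vanish. (Only its part near $\overline\Om$ matters.)
\item[$(A_2)$] For a.e.\ $\nu$, the plane $P_{\nu,t}$ is stable for a.e.\ $t$. This holds for every $T$ with Lipschitz boundary, by Lemma \ref{lip}.
\item[$(A_3)$] $a=a_\e=\e^{d/(d-p+1)}$.
\item[$(A_4)$] $1<p<\frac{d+1}2$.
\end{itemize}

Since $1+\frac d4\le\frac{d+1}2$, the range $(A_4)$ contains that of \cite{KS2}. For $p=2$ it allows $d\ge4$ instead of $d\ge5$.

Two hypotheses of \cite{KS2} need care. First, strict convexity is used there in the form $c_0I\le D^2g\le C_0I$ for the local graphs $g$ of $\Ga$, which implies our curvature condition. With strict convexity alone the theorem is false (Example \ref{ex2}). Second, the condition on $T$ there is that $t\mapsto\cp_p((\Ga+te)\cap T)$ be continuous for all unit vectors $e$, with Lipschitz sets as the example. Taken literally, this condition is not sufficient (Example \ref{ex1}). Our $(A_2)$ asks for the continuity in the blow-up limit, which is where it is needed.

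\subsection{Main results}

Let $\sigma$ be surface measure on $\Ga$, let $\nu(x)$ be a unit normal, and let $\omega$ be the volume of the unit ball of $\R^{d-1}$. The mean capacity is
\[
\cp_{p,\nu}(T)=\int_{-\infty}^\infty\cp_p(T\cap P_{\nu,t})\,dt,\qquad c(x)=\cp_{p,\nu(x)}(T)\le2R\cp_p(T).
\]
We work at one intermediate scale $\rho$, defined by
\[
\rho^{d-1}=n\,a^{d-p},\qquad n=|\log\e|^{1/2}.
\]
By $(A_3)$ we have $a\rho^{d-1}=n\e^d$, that is, $(\rho/\e)^{d-1}=n\e/a$. Moreover $(A_4)$ says that $2(d-p)>d-1$. Hence
\begin{equation}\label{scales}
a\ll\e\ll\rho\ll\sqrt a\qquad\text{as }\e\to0 .
\end{equation}
Throughout, $\e$ is small. For $x\in\Ga$ define
\[
Z_\e(x)=\{k\in\Z^d:|\e k-x|<\rho,\ \Ga_\e^k\ne\emptyset\},\qquad
D_\e(x)=\frac1{\omega\rho^{d-1}}\sum_{k\in Z_\e(x)}\cp_p(\Ga_\e^k).
\]
The first theorem identifies this local density of capacity.

\begin{theorem}\label{thm1}
Every sequence $\e\to0$ has a subsequence along which $D_\e\to c$ both $\sigma$-a.e.\ and in $L^1_{\rm loc}(\Ga)$, and $\limsup\#Z_\e(x)/n<\infty$ for $\sigma$-a.e.\ $x$.
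\end{theorem}

The second says that $o(|\log\e|)$ holes do not interact. It uses neither $(A_2)$ nor the curvature of $\Ga$. We write $B^k=B_{\e/2}(\e k)$; these balls are disjoint.

\begin{theorem}\label{thm2}
There is a constant $C=C(d,p,R)$ with the following properties.
\begin{itemize}
\item[$\bf1^\circ$] Let $Z\subset\Z^d$ and let $B$ be a ball containing $B^k$ for all $k\in Z$. If $z\in W^{1,p}(B)$ vanishes on $\Ga_\e^k$ for all $k\in Z$, then its mean $\bar z$ over $B$ satisfies
\[
|\bar z|^p\sum_{k\in Z}\cp_p(\Ga_\e^k)\le\left(1+C\Big(\frac{\#Z}{|\log\e|}\Big)^{1/d}\right)^p\int_B|\nabla z|^p\,dx .
\]
\item[$\bf2^\circ$] For each $k$ there is $w_k\in W_0^{1,p}(B^k)$ with $w_k\ge1$ on $\Ga_\e^k$ and
\[
\int_{B^k}|\nabla w_k|^p\,dx\le\big(1+C|\log\e|^{-1/d}\big)^p\cp_p(\Ga_\e^k).
\]
\end{itemize}
\end{theorem}

Together they give the homogenization theorem.

\begin{theorem}\label{main}
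Assume $(A_1)$--$(A_4)$. Then $u_\e\weak u$ in $W_0^{1,p}(\Om)$ as $\e\to0$, where $u$ is the unique minimizer in $W_0^{1,p}(\Om)$ of
\[
J_0(v)=\int_\Om|\nabla v|^p\,dx+\int_{\Ga\cap\Om}(\phi-v)_+^p\cp_{p,\nu(x)}(T)\,d\sigma+\int_\Om hv\,dx .
\]
Moreover $J(u_\e)\to J_0(u)$.
\end{theorem}

For hyperplanes with almost every normal, this result is due to Lee, Str\"omqvist and Yoo \cite{LSY} when $p=2$, and to Karakhanyan and Str\"omqvist \cite{KS1} when $p<1+\frac d2$. A $\Gamma$-convergence treatment of the flat case is in \cite{KoS}. These works go back to the periodic theory of \cite{CM}. Equidistributed cavities along a sphere are studied in \cite{GNP}. The proof for convex surfaces in \cite{KS2} combines the Erd\H os--Tur\'an inequality, an exponential sum estimate, a comparison of $p$-harmonic potentials, and the corrector theory of \cite{KS1}. We use none of these.

Our proof rests on the choice of $\rho$. In a ball of this radius $\Ga$ is flat to within $o(a)$, so the holes that it meets correspond to lattice points in a thin cylinder. Their number is typically of order $n$. This tends to infinity, which is enough for equidistribution in most directions. It does so slowly enough for a logarithmic cut-off to separate the holes. Curvature serves only to turn an average over $\Ga$ into an average over directions.

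The tools are classical. Counting points near a manifold in tangent boxes is familiar from Diophantine approximation \cite{Be,Sm}, and averaging Fourier transforms over directions from lattice point theory \cite{BHI}. Condition $(A_4)$ amounts to $a/\e\gg\e^{(d-1)/(d+1)}$, the exponent in Hlawka's theorem \cite{Hl}. Part $\bf1^\circ$ of Theorem \ref{thm2} is a version of Maz'ya's capacitary Poincar\'e inequality \cite{Ma} with constant close to one. The use of local capacity densities goes back to Marchenko and Khruslov \cite{MK}, and we split the energy near to and away from the holes as in \cite{AB}.

\section{Lattice sums and the Poisson formula}

For a unit vector $\nu$ let $A_\nu y=y'/\rho+(y_\nu/a)\nu$. This map is symmetric, and $\e^d\det A_\nu=1/n$. For $x\in\R^d$ consider the measure
\[
\lambda_{\e,\nu,x}=\frac1n\sum_{k\in\Z^d}\delta_{A_\nu(\e k-x)} .
\]
For most $\nu$ it is close to Lebesgue measure, uniformly in $x$.

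\begin{lemma}\label{poisson}
There are even functions $E_\e\ge0$ on $S^{d-1}$ with $\int_{S^{d-1}}E_\e\,d\nu\le C/n$ such that
\[
\left|\int G\,d\lambda_{\e,\nu,x}-\int G\,d\xi\right|\le C_G\,E_\e(\nu)\qquad\text{for all }G\in C_c^\infty(\R^d),\ x\in\R^d .
\]
\end{lemma}

\begin{proof}
The Poisson summation formula gives
\[
\int G\,d\lambda_{\e,\nu,x}=\sum_{m\in\Z^d}e^{-2\pi i m\cdot x/\e}\,\widehat G\Big(\frac{\rho m'+am_\nu\nu}\e\Big).
\]
The term $m=0$ is $\int G\,d\xi$. The argument of $\widehat G$ has length at least $a|m|/\e$ and at least $\rho|m'|/\e$. Since $|\widehat G(\zeta)|\le C_G(1+|\zeta|)^{-d-2}$, we may take
\[
E_\e(\nu)=\sum_{m\ne0}\Big(1+\frac{a|m|}\e\Big)^{-2}\Big(1+\frac{\rho|m'|}\e\Big)^{-d}.
\]
Here $|m'|=|m|\sin\theta$, where $\theta$ is the angle between $m$ and $\nu$. For $s>0$ we have $\int_0^{\pi}(1+s\sin\theta)^{-d}\sin^{d-2}\theta\,d\theta\le Cs^{1-d}$. Therefore
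\[
\int_{S^{d-1}}E_\e\,d\nu\le C\Big(\frac\e\rho\Big)^{d-1}\sum_{m\ne0}|m|^{1-d}\Big(1+\frac{a|m|}\e\Big)^{-2}
\le C\Big(\frac\e\rho\Big)^{d-1}\frac\e a=\frac Cn .\qedhere
\]
\end{proof}

We shall apply this to integrands that vary with $\e$, by means of a standard fact (compare \cite[Theorem 5.5]{Bi}).

\begin{lemma}\label{moving}
Let $\lambda_j$ be positive discrete measures with $\int G\,d\lambda_j\to\int G\,d\xi$ for all $G\in C_c^\infty(\R^d)$. Let $f_j$ be uniformly bounded and vanish outside a fixed ball. Suppose that, for a.e.\ $\xi$, $f_j(\xi_j)\to f(\xi)$ whenever $\xi_j\to\xi$. Then $\int f_j\,d\lambda_j\to\int f\,d\xi$.
\end{lemma}

\begin{proof}
By positivity, the convergence of $\lambda_j$ extends to continuous $G$ with compact support. The functions
\[
F_i(\xi)=\sup\{f_j(\zeta)-i|\zeta-\xi|: j\ge i,\ \zeta\in\R^d\}
\]
are Lipschitz, uniformly bounded and supported in a fixed ball. They satisfy $F_i\ge f_j$ for $j\ge i$, and $F_i\to f$ a.e. Thus $\limsup_j\int f_j\,d\lambda_j\le\int F_i\,d\xi\to\int f\,d\xi$. Now apply the same argument to $-f_j$.
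\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
Since $n\to\infty$, we can pass to a subsequence along which $E_\e\to0$ a.e.\ as well as in $L^1(S^{d-1})$. By $(A_1)$ the Gauss map is a local $C^1$ diffeomorphism. Hence $E_\e(\nu(x))\to0$ a.e.\ and in $L^1_{\rm loc}(\Ga)$. For the same reason, for a.e.\ $x$ almost all the planes $P_{\nu(x),t}$ are stable.

Let $x$ lie in a compact set $K\subset\Ga$, and write $\nu=\nu(x)$, $A=A_\nu$. Near the origin $\Ga-x$ is a graph $y_\nu=g(y')$ with $|g(y')|\le C|y'|^2$ and $|\nabla g(y')|\le C|y'|$, uniformly for $x\in K$. Put
\[
S_\e(\xi)=\frac{\Ga-x-A^{-1}\xi}a,\qquad
f_\e(\xi)=\begin{cases}\cp_p(T\cap S_\e(\xi))&\text{if }|A^{-1}\xi|<\rho,\\0&\text{otherwise.}\end{cases}
\]
For $\xi=A(\e k-x)$ we have $\Ga_\e^k=\e k+a(T\cap S_\e(\xi))$. Since $a^{d-p}/\rho^{d-1}=1/n$, scaling gives
\begin{equation}\label{Dint}
\omega D_\e(x)=\int f_\e\,d\lambda_{\e,\nu,x}.
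\end{equation}
The condition $|A^{-1}\xi|<\rho$ reads $|\xi'|^2+(a/\rho)^2\xi_\nu^2<1$. When it holds, $S_\e(\xi)$ coincides in $B_R$ with the graph
\begin{equation}\label{graph}
y_\nu=-\xi_\nu+a^{-1}g(\rho\xi'+ay').
\end{equation}
For $|y'|\le R$ the last term is $O(\rho^2/a)$ and its gradient is $O(\rho)$. Both tend to zero by \eqref{scales}.

In particular, $|A^{-1}\xi|<\rho$ and $T\cap S_\e(\xi)\ne\emptyset$ force $|\xi|<R+2$. Lemma \ref{poisson}, with a fixed $G\ge0$ equal to one on $B_{R+2}$, now gives
\begin{equation}\label{dom}
D_\e(x)\le C\,\frac{\#Z_\e(x)}n\le C_1\big(1+E_\e(\nu(x))\big)\qquad(x\in K).
\end{equation}
This proves the assertion about $\#Z_\e(x)$.

Next let $\xi_\e\to\xi$, where $|\xi'|\ne1$ and $P_{\nu,-\xi_\nu}$ is stable. By \eqref{graph},
\[
f_\e(\xi_\e)\to f(\xi):=\mathbf 1_{\{|\xi'|<1\}}\cp_p(T\cap P_{\nu,-\xi_\nu}),
\]
and $\int f\,d\xi=\omega c(x)$. So \eqref{Dint} and Lemmas \ref{poisson} and \ref{moving} show that $D_\e(x)\to c(x)$ for a.e.\ $x$. Finally, by \eqref{dom}, $D_\e$ is dominated by a sequence that converges in $L^1(K)$. Hence $D_\e\to c$ in $L^1(K)$.
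\end{proof}

\section{Correctors and proof of Theorem \ref{thm2}}

\begin{proof}
The cut-off function
\[
\chi_k(y)=\min\left\{1,\ \frac{\log_+\big(\e/(2|y-\e k|)\big)}{\log\big(\e/(2Ra)\big)}\right\}
\]
equals one on $B_{Ra}(\e k)\supset\Ga_\e^k$ and vanishes outside $B^k$. It satisfies
\[
\int|\nabla\chi_k|^d\,dy=|S^{d-1}|\Big(\log\frac\e{2Ra}\Big)^{1-d}\le\frac C{|\log\e|}.
\]
Let $\chi=\sum_{k\in Z}\chi_k$, and let $B$ contain the balls $B^k$, $k\in Z$. Since $0\le\chi\le1$ and $\frac1p=\frac1d+\frac1{p^*}$, H\"older's inequality gives, for $w\in W^{1,p}(B)$,
\begin{equation}\label{cut}
\|\nabla(\chi w)\|_{L^p(B)}\le\|\nabla w\|_{L^p(B)}+C\Big(\frac{\#Z}{|\log\e|}\Big)^{1/d}\|w\|_{L^{p^*}(B)} .
\end{equation}

$\bf1^\circ$ Take $w=\bar z-z$. Then $\chi_kw\in W_0^{1,p}(B^k)$ equals $\bar z$ on $\Ga_\e^k$, so
\[
|\bar z|^p\cp_p(\Ga_\e^k)\le\int_{B^k}|\nabla(\chi w)|^p\,dx .
\]
Sum over $k\in Z$. Then use \eqref{cut} and the Sobolev--Poincar\'e inequality $\|w\|_{L^{p^*}(B)}\le C\|\nabla z\|_{L^p(B)}$, whose constant does not depend on the ball.

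$\bf2^\circ$ Let $w$ be the minimizer in the definition of $\cp_p(\Ga_\e^k)$ and put $w_k=\chi_kw$. Use \eqref{cut} with $Z=\{k\}$, and the Sobolev inequality $\|w\|_{L^{p^*}(\R^d)}\le C\|\nabla w\|_{L^p(\R^d)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We work along a subsequence given by Theorem \ref{thm1}, and use two standard properties of a $C^2$ hypersurface. First, the trace operator $W^{1,p}(\R^d)\to L^p(K,\sigma)$ is compact for each compact $K\subset\Ga$. Second, as $r\to0$,
\begin{equation}\label{area}
\sigma(B_r(y))\le(1+o(1))\,\omega r^{d-1},\qquad\text{with equality if }\dist(y,\Ga)=o(r),
\end{equation}
uniformly for $y$ in bounded sets. Indeed, $\Ga\cap B_r(y)$ is part of a graph with height $O(r^2)$ and slope $O(r)$ over the tangent plane at the point nearest to $y$.

Set $U_\e=\{y\in\Om:\dist(y,\Ga)<2\rho\}$, and note that $|U_\e|\to0$.

\begin{lemma}\label{lower}
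If $v_\e\weak v$ in $W_0^{1,p}(\Om)$ and $v_\e\ge\phi$ on $\Ga_\e$, then $\liminf J(v_\e)\ge J_0(v)$.
\end{lemma}

\begin{proof}
We may assume that $J(v_\e)$ converges, and so pass freely to subsequences. The functions $z_\e=(\phi-v_\e)_+$ vanish on $\Ga_\e$. They are bounded in $W^{1,p}(\R^d)$ and converge in $L^p$ to $z=(\phi-v)_+$.

Let $r=\rho+\e$, and let $\bar z_\e(x)$ be the mean of $z_\e$ over $B_r(x)$. As convolutions of $z_\e$ with an approximate identity, the $\bar z_\e$ converge to $z$ weakly in $W^{1,p}(\R^d)$. They are supported in a fixed ball. By compactness of the trace, we may assume that $\bar z_\e\to z$ a.e.\ on $\Ga$.

Apply Theorem \ref{thm2} $\bf1^\circ$ with $B=B_r(x)$ and $Z=Z_\e(x)$. For a.e.\ $x\in\Ga$, Theorem \ref{thm1} gives $\#Z=O(n)=o(|\log\e|)$, and hence
\[
z(x)^pc(x)=\lim\bar z_\e(x)^pD_\e(x)\le\liminf\frac1{\omega\rho^{d-1}}\int_{B_r(x)}|\nabla z_\e|^p\,dy .
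\]
Integrate over $\Ga$. By Fatou's lemma, Fubini's theorem, \eqref{area} and $r/\rho\to1$,
\[
\int_\Ga z^pc\,d\sigma\le\liminf\int_\Om|\nabla z_\e(y)|^p\,\frac{\sigma(B_r(y))}{\omega\rho^{d-1}}\,dy
\le\liminf\int_{U_\e}|\nabla z_\e|^p\,dy\le\liminf\int_{U_\e}|\nabla v_\e|^p\,dy .
\]
The last step uses $|\nabla z_\e|\le|\nabla v_\e|+|\nabla\phi|$ and $\|\nabla\phi\|_{L^p(U_\e)}\to0$.

On the other hand, $\mathbf 1_{\Om\setminus U_\e}\nabla v_\e\weak\nabla v$ in $L^p$, because $|U_\e|\to0$. Thus
\[
\int_\Om|\nabla v|^p\,dy\le\liminf\int_{\Om\setminus U_\e}|\nabla v_\e|^p\,dy .
\]
Add the two estimates and use $\int hv_\e\to\int hv$.
\end{proof}

\begin{lemma}\label{upper}
If $v=\phi-\psi$ with $\psi\in C_c^\infty(\Om)$, then $\limsup J(u_\e)\le J_0(v)$.
\end{lemma}

\begin{proof}
Let $b_k=\sup_{B^k}\psi_+$ and $W_\e=\sum_kb_kw_k$, with $w_k$ from Theorem \ref{thm2} $\bf2^\circ$. All sums are over those $k$ with $\Ga_\e^k\ne\emptyset$. For small $\e$, the function $W_\e$ belongs to $W_0^{1,p}(\Om)$ and vanishes outside $U_\e$. Also $W_\e\ge\psi$ on $\Ga_\e$, so $v+W_\e$ is admissible in \eqref{Pe}.

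The functions $\Psi_\e(x)=\sup_{B_{2\rho}(x)}\psi_+^p$ are supported in a fixed compact set and converge uniformly to $\psi_+^p$. We have $b_k^p\le\Psi_\e$ on $B_\rho(\e k)$ and $\dist(\e k,\Ga)\le Ra=o(\rho)$. So \eqref{area} gives, uniformly in $k$,
\[
b_k^p\le\frac{1+o(1)}{\omega\rho^{d-1}}\int_{B_\rho(\e k)}\Psi_\e\,d\sigma .
\]
Multiply by $\cp_p(\Ga_\e^k)$ and sum. By Theorem \ref{thm2} $\bf2^\circ$ and the $L^1_{\rm loc}$ convergence in Theorem \ref{thm1},
\[
\int_\Om|\nabla W_\e|^p\,dy\le(1+o(1))\sum_kb_k^p\cp_p(\Ga_\e^k)\le(1+o(1))\int_\Ga\Psi_\e D_\e\,d\sigma\to\int_\Ga\psi_+^p\,c\,d\sigma .
\]
In particular $W_\e$ is bounded in $L^{p^*}$, and so $W_\e\to0$ in $L^p$, as $|U_\e|\to0$. Finally,
\[
J(u_\e)\le J(v+W_\e)\le J(v)+\big(\|\nabla W_\e\|_{L^p(\Om)}+\|\nabla v\|_{L^p(U_\e)}\big)^p+\int_\Om hW_\e\,dy .
\]
The upper limit of the right-hand side is at most $J_0(v)$.
\end{proof}

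\begin{proof}[Proof of Theorem \ref{main}]
The admissible set in \eqref{Pe} is closed and convex, and it contains $\phi$. Hence $u_\e$ exists, is unique, and is bounded in $W_0^{1,p}(\Om)$. Any sequence $\e\to0$ therefore has a subsequence along which Theorem \ref{thm1} holds and $u_\e$ converges weakly to some $u$. By Lemmas \ref{lower} and \ref{upper},
\[
J_0(u)\le\liminf J(u_\e)\le\limsup J(u_\e)\le J_0(v)\qquad\text{for all }v\in\phi+C_c^\infty(\Om).
\]
These $v$ are dense in $W_0^{1,p}(\Om)$, and $J_0$ is continuous by the trace theorem. So the inequalities hold for all $v\in W_0^{1,p}(\Om)$. Thus $u$ minimizes $J_0$ and $J(u_\e)\to J_0(u)$. Since $J_0$ is strictly convex, $u$ does not depend on the subsequence, and the whole family converges.
\end{proof}

\section{On the assumptions}

We now verify $(A_2)$ for Lipschitz holes and give the two examples mentioned in the introduction. We use the following standard facts \cite{EG,HKM}. Capacity is outer regular, countably subadditive and continuous along increasing unions. It vanishes on sets of finite $\mathcal H^{d-p}$ measure and is positive on sets of positive $\mathcal H^{d-1}$ measure. By strong subadditivity, finitely many compact sets $K_i\subset K_i'$ satisfy
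\begin{equation}\label{strong}
\cp_p\Big(\bigcup K_i'\Big)-\cp_p\Big(\bigcup K_i\Big)\le\sum\big(\cp_pK_i'-\cp_pK_i\big).
\end{equation}

\begin{lemma}\label{lip}
If $T$ is the closure of a bounded Lipschitz open set, then for every $\nu$ the plane $P_{\nu,t}$ is stable for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $S_j\to P=P_{\nu,t}$. Each neighbourhood of $T\cap P$ eventually contains $T\cap S_j$, so $\limsup\cp_p(T\cap S_j)\le\cp_p(T\cap P)$. Extend $\gamma_j$ to $\nu^\perp$, keeping its range and Lipschitz constant. The shears $y\mapsto y+(\gamma_j(y')-t)\nu$ eventually map any given compact $K\subset P\cap\inte T$ into $T\cap S_j$. Their bi-Lipschitz constants tend to one, so $\liminf\cp_p(T\cap S_j)\ge\cp_pK$. Thus $P$ is stable provided that
\begin{equation}\label{inner}
\cp_p(T\cap P)=\sup\{\cp_pK:K\subset P\cap\inte T\text{ compact}\}.
\end{equation}

The set $T$ is a finite union of compact sets $T_i$, each with a centre $y_i$ such that $T_i^s=y_i+s(T_i-y_i)\subset\inte T_i$ for $0<s<1$. Indeed, near interior points we take balls. Near a boundary point, $T$ is in suitable coordinates the subgraph of an $L$-Lipschitz function $\gamma$ with $\gamma(0)=0$ and $L\ge1$. There we take $\{|y'|\le r,\ -4Lr\le y_d\le\gamma(y')\}$, with centre $(0,-3Lr)$ and $r$ small.

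Choose $K=P_{\nu,t}\cap\bigcup T_i^s$. By \eqref{strong}, the two sides of \eqref{inner} differ by at most
\[
\sum_i\big(\cp_p(T_i\cap P_{\nu,t})-\cp_p(T_i^s\cap P_{\nu,t})\big).
\]
By scaling, the integral of this sum over $t$ is $(1-s^{d-p+1})\sum_i\cp_{p,\nu}(T_i)$, which tends to zero as $s\to1$. So \eqref{inner} holds for a.e.\ $t$.
\end{proof}

\begin{example}[Continuity under translations is not enough]\label{ex1}
Let $p\le2$, and let $\Ga$ be the unit sphere. Take $\Om=B_2$, $h=0$ and $\phi=1$ near $\Ga$. Let $\mathcal S$ be the compact family of all hyperplanes and unit spheres that meet $\overline B_{1/2}$. A member of $\mathcal S$ meets any sphere of radius different from $1$ in a set of zero capacity.

Fix $\e_j\to0$ with $\e_j<1$. Let $Y_j$ be the union of the finitely many spheres $a_{\e_j}^{-1}(\Ga-\e_jk)$ that meet $\overline B_{1/2}$. By compactness and outer regularity, there is $0<r_j<a_{\e_j}^{-1}-1$ such that the open $r_j$-neighbourhood $V_j$ of $Y_j$ satisfies
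\[
|V_j|\le4^{-j}|B_{1/2}|,\qquad\cp_p(\Sigma\cap\overline V_j)\le2^{-j}\quad\text{for all }\Sigma\in\mathcal S .
\]
Put $T_i=\overline B_{1/2}\setminus(V_1\cup\dots\cup V_i)$ and $T=\bigcap T_i$.

Let $\Sigma$ be a hyperplane or a unit sphere. Then $\Sigma\cap\partial T_i$ has zero capacity, so \eqref{inner} holds for $T_i$ and $\Sigma$. The first paragraph of the last proof, with translations in place of shears, shows that $y\mapsto\cp_p((\Sigma+y)\cap T_i)$ is continuous. By subadditivity this function is within $2^{-i}$ of $\cp_p((\Sigma+y)\cap T)$, which is therefore continuous too. So $T$ satisfies the continuity condition of \cite{KS2}, both for $\Ga$ and for all hyperplanes.

However, $\Ga_{\e_j}=\emptyset$, and so $u_{\e_j}=0$. Since $|T|>0$, we have $c>0$ on $\Ga$, and $J_0(s\phi)<J_0(0)$ for small $s>0$. Thus $u\ne0$, and the conclusion of Theorem \ref{main} fails.
\end{example}

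\begin{example}[Strict convexity is not enough]\label{ex2}
Let $d=2$, $1<p<\frac32$, $\Om=(0,1)\times(-2,2)$, $h=0$ and $T=\overline B_r$. Let $F\subset(0,1)$ be compact and nowhere dense, with positive length. Take $\phi\in C_c^\infty(\Om)$ equal to one on $F\times[-1,1]$. Consider the Baire space
\[
X=\{g\in C^2[-1,2]:\ |g|<1,\ |g'|<1,\ g''\ge0,\ g''=0\text{ on }F\}.
\]
For $g\in X$ let $\Ga$ be its graph and $\Ga_F$ the part above $F$. The minimizer of $J_0$ satisfies $\int|\nabla u|^p\le J_0(0)\le Cr^{3-p}$. Integrating along vertical lines, we see that $u\ge1$ cannot hold a.e.\ on $\Ga_F$ if $r$ is small, whatever $g$ is. Fix such an $r$.

Put $s_\e=\e|\log\e|$. Let $O_j$ be the set of $g\in X$ for which, for some $\e<1/j$, the set $\Ga_F$ is covered by discs $B_{s_\e}(\e k)$ with $\dist(\e k,\Ga)<ra/2$. This set is open. It contains every $g$ that near $F$ is locally affine with rational coefficients: take $1/\e$ to be a large multiple of a common denominator.

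Such $g$ are dense in $X$. Indeed, replacing $g''$ by $(g''-\tau)_+$ makes $g$ affine on finitely many disjoint closed intervals whose interiors cover $F$. Adding a small affine function makes the coefficients on the first interval rational. Adding two small positive bumps to $g''$ in each gap, from left to right, does the same for the other intervals.

For each interval $I$ with rational ends, the condition $g''\not\equiv0$ on $I$ is also open and dense. So some strictly convex $g$ lies in every $O_j$. Consider the corresponding sequence $\e\to0$, and let $z_\e=(\phi-u_\e)_+$. For $x\in\Ga_F$, the disc $B_{2s_\e}(x)$ contains a ball $B^k$ in which $\Ga_\e^k$ includes an arc of diameter at least $ra/2$. Hence $\cp_p(\Ga_\e^k)\ge a^{2-p}/C$. Let $\bar z_\e(x)$ be the mean of $z_\e$ over this disc. Theorem \ref{thm2} $\bf1^\circ$ with $Z=\{k\}$, integrated over $\Ga_F$, gives
\[
\int_{\Ga_F}\bar z_\e^{\,p}\,d\sigma\le Cs_\e a^{p-2}=C|\log\e|\,\frac a\e\to0 .
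\]
By compactness of the trace, as in Lemma \ref{lower}, every weak limit of $u_\e$ along this sequence is at least $1$ a.e.\ on $\Ga_F$. It is therefore different from $u$.
\end{example}

\end{document}
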